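\documentclass[11pt]{amsart}

\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Quasisymmetric graphs and corner cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kovalev and Onninen proved that a quasisymmetric graph of small distortion is the image of a line under a reduced quasiconformal map. We give a short proof which uses inscribed polygons in place of conformal mapping. The method also simplifies their example of infinite generalized variation and extends it to the borderline exponent.
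\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\C$ be the graph of a continuous real function on $\R$. Following Kovalev and Onninen~\cite{KO}, we say that $\Gamma$ is a \emph{quasisymmetric graph} if, for some homeomorphism $\eta$ of $[0,\infty)$ and all distinct $z,a,b\in\Gamma$,
\begin{equation}\label{qs}
\abs{\re(z-a)}\le \eta(t)\,\abs{\re(z-b)},\qquad t=\frac{\abs{z-a}}{\abs{z-b}}.
\end{equation}
It is an \emph{$s$-quasisymmetric graph} if one can take $\eta(t)\le t+s$ for $t\le 1/s$. This way of measuring small distortion is due to Tukia and V\"ais\"al\"a~\cite{TV}.

\begin{definition}
Let $0\le k<1$. A continuous nonconstant map $f\in W^{1,2}_{\rm loc}(\C;\C)$ is \emph{reduced quasiconformal} with constant $k$ if
\begin{equation}\label{red}
\abs{f_{\bar z}}\le k\re f_z\qquad\text{almost everywhere.}
\end{equation}
\end{definition}

We have two aims.
\begin{enumerate}[(I)]
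\item\label{aim1} Give an elementary proof of the parametrization theorem of~\cite{KO}.
\item\label{aim2} Obtain its application to generalized variation by the same method.
\end{enumerate}

The principal one is~\eqref{aim1}. The theorem in question is \cite[Theorem~1.3]{KO}, which asserts that $k\to0$ as $s\to0$; we state it with the rate that our proof gives.

\begin{theorem}\label{main}
There are absolute constants $s_0>0$ and $C$ with the following property. If $\Gamma$ is an $s$-quasisymmetric graph with $s<s_0$, then $\Gamma=f(\R)$ for a reduced quasiconformal map $f\colon\C\to\C$ with constant $k=C\sqrt s$.
\end{theorem}

The proof in~\cite{KO}, the only earlier one known to us, works with the Riemann map onto the domain above $\Gamma$. Its boundary values are controlled by the Tukia--V\"ais\"al\"a extension theorem and quasiconformal reflection. Its second derivative is then estimated using the Herglotz representation, the growth theorem for univalent functions, and integral estimates for doubling measures. An extension of Ahlfors--Weill type finishes the argument. See~\cite{MT} for recent work on conformal parametrizations of graphs.

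None of these tools is needed here. We inscribe an equilateral polygon in $\Gamma$, cut off its corners, move the new vertices to $\Gamma$, and repeat. Cutting corners divides the second differences of the vertices by $4$, while the sides are only halved. The spare factor of $2$ absorbs the error made in moving the vertices. Linear interpolation between the polygons then yields~\eqref{red}. From quasiconformal theory we use only the textbook facts collected in Theorem~\ref{compact}. Unlike the map built in~\cite{KO}, ours need not be conformal in a half-plane. We do not address the conjecture, made there, that the hypothesis $s<s_0$ can be dropped.

The corner-cutting rule is Chaikin's~\cite{Ch}. The idea of alternating a subdivision rule with a return to a given curve comes from normal multiresolution approximation~\cite{DRS,HOS}. Repeated subdivision of arcs is also a familiar source of quasisymmetric parametrizations~\cite{TV80}. The point to be checked in our setting is that all errors are small relative to the \emph{horizontal} extent of a side, however steep that side may be.

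We turn to~\eqref{aim2}. For $q>0$ fix a convex increasing function $\Phi_q\ge0$ on $[0,\infty)$ that equals $t(\log 1/t)^{-q}$ for small $t>0$. The \emph{$\Phi_q$-variation} of $f$ on an interval is the supremum of $\sum_j\Phi_q(\abs{f(x_j)-f(x_{j-1})})$ over all finite partitions of the interval.

\begin{theorem}\label{var}
There is a reduced quasiconformal map of $\C$ that has infinite $\Phi_q$-variation on $[0,1]$ whenever $0<q\le1$.
\end{theorem}

For $q<1$ this is \cite[Theorem~1.5]{KO}, and the case $q=1$ was left open there. The range is now optimal, since the variation is always finite for $q>1$ by \cite[Theorem~1.7]{KO09}. The proof occupies Section~\ref{secvar}, which is not needed for Theorem~\ref{main}.

\section{Preliminaries}

An embedding $F$ of a plane domain into $\C$ is $k$-quasiconformal, $k<1$, if $F\in W^{1,2}_{\rm loc}$ and $\abs{F_{\bar z}}\le k\abs{F_z}$ a.e. The following facts are classical; see~\cite{LV}, in particular \S II.5.

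\begin{theorem}\label{compact}
Let $F_j\colon D\to\C$ be $k$-quasiconformal embeddings of a domain $D$, and let $z_1,z_2\in D$. If the sequences $F_j(z_1)$, $F_j(z_2)$ are bounded and $\inf_j\abs{F_j(z_1)-F_j(z_2)}>0$, then a subsequence of $F_j$ converges locally uniformly to a $k$-quasiconformal embedding $D\to\C$. Every quasiconformal embedding $\C\to\C$ is surjective.
\end{theorem}

Piecewise affine maps $\R\to\C$ are assumed to be continuous, with finitely many break points in each bounded interval. Their derivatives are taken from the right. Constants implied by $O(\cdot)$ are absolute.

\begin{definition}
A sequence $(p_n)_{n\ge -N}$ of piecewise affine maps $\R\to\C$ with $\re p_n'>0$ is \emph{$\varepsilon$-regular} if, for each $n$, the maps $p=p_n$, $\tilde p=p_{n+1}$ and the number $h=2^{-n}$ satisfy
\begin{equation}\label{reg}
\abs{p'(\xi)-p'(x)}+\abs{\tilde p'(\xi)-p'(x)}+\frac{\abs{\tilde p(x)-p(x)}}{h}\le\varepsilon\re p'(x)
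\end{equation}
for all $x\in\R$ and $\xi\in[x,x+h]$.
\end{definition}

Both theorems will be proved by constructing such sequences.

\begin{proposition}\label{ext}
Let $\varepsilon<1/12$, and let $(p^j_n)_{n\ge-N_j}$, $j=1,2,\dots$, be $\varepsilon$-regular sequences with $N_j\to\infty$. Suppose that the points $p^j_0(0)$, $p^j_0(1)$ stay in a bounded set and that $\abs{p^j_0(1)-p^j_0(0)}\ge1$. Then there is a reduced quasiconformal homeomorphism $f$ of $\C$, with constant $k=12\varepsilon$, such that a subsequence of $p^j_{N_j}$ converges to $f$ locally uniformly on $\R$.
\end{proposition}

\section{Proof of Proposition~\ref{ext}}

We use a discrete version of the Beurling--Ahlfors extension~\cite{BA}; compare the piecewise affine extensions in~\cite{TV}. Fix $j$ with $N_j\ge1$ and omit it from the notation. Set
\begin{equation}\label{defF}
F(x\pm ih)=p_n(x)\pm i\bigl(p_n(x+h)-p_n(x)\bigr),\qquad h=2^{-n},\quad \abs n\le N.
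\end{equation}
This defines $F$ on finitely many horizontal lines. Extend it to the strip $\abs{y}\le2^N$ by making it affine in $y$ between consecutive lines. Note that $F=p_N$ on $\R$.

Two consecutive lines have heights $h,h/2$, or $-h,-h/2$, or (for $n=N$) $h,-h$. Fix $x$ and write $\alpha=p_n'(x)$, $u=\re\alpha$. By~\eqref{reg}, on both lines
\[
\abs{F(x+iy)-p_n(x)-iy\alpha}\le2\varepsilon uh,\qquad \abs{F_x(x+iy)-\alpha}\le3\varepsilon u.
\]
The lines are at least $h/2$ apart, so between them $\abs{F_x-\alpha}\le3\varepsilon u$ and $\abs{F_y-i\alpha}\le8\varepsilon u$. Thus $\abs{F_z-\alpha}$ and $\abs{F_{\bar z}}$ are at most $6\varepsilon u$, which gives
\begin{equation}\label{redF}
\re F_z\ge u/2>0,\qquad \abs{F_{\bar z}}\le k\re F_z.
\end{equation}

The strip has a locally finite tiling by closed rectangles, on each of which $F$ is a polynomial in $x,y$ satisfying~\eqref{redF}. Along a segment with unit direction $\lambda$, the function $\re(\bar\lambda F)$ therefore has derivative $\re(F_z+\bar\lambda^2F_{\bar z})>0$ at all but finitely many points. So $F$ is injective, and hence $k$-quasiconformal in the open strip.

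Now let $j\to\infty$. The strips exhaust $\C$, and by~\eqref{defF} the values $F_j(i)$, $F_j(-i)$ are bounded and at least $2$ apart. By Theorem~\ref{compact} and a diagonal argument, a subsequence of $F_j$ converges locally uniformly to a quasiconformal homeomorphism $f$ of $\C$. The inequalities $\re(kF_z+\lambda F_{\bar z})\ge0$, $\abs\lambda=1$, are linear in $F$, so they pass to the limit in the sense of distributions. Together they give~\eqref{red}.
\qed

\section{Proof of Theorem~\ref{main}}

Throughout this section $s$ is smaller than a suitable absolute constant, and $\delta=100\sqrt s$. Points of $\Gamma$ are ordered by their real parts. The \emph{width} of a chord $[a,b]$, where $a$ precedes $b$, is $\re(b-a)$. Quasisymmetry enters only through the following lemma.

\begin{lemma}\label{mid}
If $a,c,b$ lie on $\Gamma$ in this order and $\abs{c-a}=\abs{c-b}$, then
\[
\Abs{c-\frac{a+b}2}\le\sqrt s\,\re(b-a).
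\]
\end{lemma}

\begin{proof}
Let $W=\re(b-a)$, $d=c-(a+b)/2$, and $t=\abs{b-a}/\abs{c-a}\le2$. Applying~\eqref{qs} with base points $a$ and $b$, we get
\[
W\le(t+s)\re(c-a),\qquad W\le(t+s)\re(b-c).
\]
In particular $W/2\pm\re d\ge W/(2+s)$, so $\abs{\re d}\le sW/4$. Adding the two inequalities gives $t\ge2-s$. Since $c$ is on the perpendicular bisector of $[a,b]$, we have $d=i\tau(b-a)$ with $\tau$ real, and
\[
\tau^2=\frac1{t^2}-\frac14\le\frac{s}{(2-s)^2}\le\frac s2 .
\]
But $\im d=\tau W$. Hence $\abs d^2\le(s^2/16+s/2)W^2\le sW^2$.
\end{proof}

Given a chord $[a,b]$, continuity provides a point $c$ as in the lemma. Choose such points $a^*$ and $b^*$ for the chords $[a,c]$ and $[c,b]$ as well. Two applications of the lemma give each of the bounds
\begin{equation}\label{quarter}
\Abs{a^*-\frac{3a+b}4}\le2\sqrt s\,\re(b-a),\qquad \Abs{b^*-\frac{a+3b}4}\le2\sqrt s\,\re(b-a).
\end{equation}

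A \emph{polygon of mesh $h$} is a map $p\colon\R\to\C$ that sends a grid $x_0+h\Z$ into $\Gamma$, is affine on each closed grid interval, and has $\re p$ strictly increasing from $-\infty$ to $\infty$. Call it \emph{balanced} if any three consecutive vertices $a,c,b$ satisfy
\begin{equation}\label{bal}
\abs{a-2c+b}\le\delta\re(b-a).
\end{equation}
This is a discrete form of the doubling and generalized Zygmund conditions of~\cite{KO}. The \emph{refinement} of $p$ is the polygon $\tilde p$ of mesh $h/2$ given by
\[
\tilde p(x+h/4)=a^*,\qquad \tilde p(x+3h/4)=b^*,
\]
where $x$ runs over the grid of $p$ and $[a,b]=[p(x),p(x+h)]$. The old vertices are discarded.

\begin{lemma}\label{cut}
If $p$ is a balanced polygon of mesh $h$, then $\tilde p$ is balanced, and~\eqref{reg} holds with $\varepsilon=O(\delta)$.
\end{lemma}

\begin{proof}
Any three consecutive vertices $\tilde a,\tilde c,\tilde b$ of $\tilde p$ come from two adjacent sides $[a,c]$, $[c,b]$ of $p$. Put $W=\re(b-a)$ and $\Delta=a-2c+b$, so that $\abs\Delta\le100\sqrt s\,W$. By~\eqref{quarter}, the three vertices lie within $2\sqrt s\,W$ of three consecutive terms of the list
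\[
\frac{3a+c}4,\quad\frac{a+3c}4,\quad\frac{3c+b}4,\quad\frac{c+3b}4 .
\]
For either triple in this list, the second difference is $\Delta/4$, and the last term minus the first is $(b-a)/2\pm\Delta/4$. Consequently,
\begin{align*}
\abs{\tilde a-2\tilde c+\tilde b}&\le\abs\Delta/4+8\sqrt s\,W\le33\sqrt s\,W,\\
\re(\tilde b-\tilde a)&\ge W/2-\abs\Delta/4-4\sqrt s\,W\ge W/3 .
\end{align*}
Since $3\cdot33<100$, the polygon $\tilde p$ is balanced.

By~\eqref{bal}, the values $\alpha,\beta$ of $p'$ on adjacent grid intervals satisfy $\abs{\alpha-\beta}\le\delta\re(\alpha+\beta)$, and hence $\abs{\alpha-\beta}\le4\delta\min(\re\alpha,\re\beta)$. Fix $x$, and let $u=\re p'(x)$ and $A(\xi)=p(x)+p'(x)(\xi-x)$. On $[x-2h,x+2h]$ we then have
\[
p'-A'=O(\delta u),\qquad p-A=O(\delta uh).
\]
The sides involved have width $O(uh)$, so~\eqref{quarter} gives $\tilde p-A=O(\delta uh)$ at the grid points of $\tilde p$ in this interval. These points are $h/2$ apart, and $\tilde p-A$ is affine between them. Therefore $\tilde p-A=O(\delta uh)$ and $\tilde p'-A'=O(\delta u)$ on $[x,x+h]$. This proves~\eqref{reg}.
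\end{proof}

We can now prove the theorem. Take $s_0$ so small that $\varepsilon<1/12$ in Lemma~\ref{cut}. Given $R>3$, start with the chord of $\Gamma$ over $[0,R]$ and lay off chords of the same length successively in both directions. Their endpoints cannot accumulate, so they form a polygon. It is balanced by Lemma~\ref{mid}. By Lemma~\ref{cut}, so are all its successive refinements.

It remains to normalize. Let $w_m$ be the width of the side $[a,b]$ of the $m$th refinement for which $\re a\le0<\re b$; thus $w_0=R$. The corresponding side of the next refinement is one of the three that have $a^*$ or $b^*$ as an endpoint. Their parameter intervals overlap that of $[a,b]$, so~\eqref{reg} gives
\[
\frac13\le\frac{1-\varepsilon}2\le\frac{w_{m+1}}{w_m}\le\frac{1+\varepsilon}2\le\frac23 .
\]
Let $N$ be the first index with $w_N\le3$. Then $w_N\ge1$, and $N\to\infty$ as $R\to\infty$. Denote the $(N+n)$th refinement by $p_n$, $n\ge-N$. Make one increasing affine change of parameter in all these polygons, so that the chosen side of $p_0$ corresponds to $[0,1]$. Then $p_n$ has mesh $2^{-n}$ and the sequence $(p_n)$ is $\varepsilon$-regular. The points $p_0(0)$, $p_0(1)$ are at least $1$ apart and lie on the compact arc of $\Gamma$ over $[-3,3]$.

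Letting $R\to\infty$, we obtain from Proposition~\ref{ext} a reduced quasiconformal homeomorphism $f$ of $\C$ with $k=12\varepsilon=O(\sqrt s)$. On $\R$ it is a locally uniform limit of polygons whose meshes tend to $0$. Their vertices lie in the closed set $\Gamma$, so $f(\R)\subset\Gamma$. It follows that $\re f$ is continuous and injective on $\R$, with $\abs{\re f(x)}\to\infty$ as $\abs x\to\infty$. Hence $\re f$ maps $\R$ onto $\R$, and $f(\R)=\Gamma$.
\qed

\section{Proof of Theorem~\ref{var}}\label{secvar}

The example is a variant of the one in \cite[Section~7]{KO}, and uses a type of construction that goes back to Kahane~\cite{Ka}. Fix a small $\gamma>0$ and let $g_0(x)=x$. Suppose that $g_m$ is affine on each interval $[j8^{-m},(j+1)8^{-m}]$; we call these the intervals of generation $m$. Split such an interval, on which $g_m'=\alpha$, into eight equal parts. Let $g_{m+1}$ agree with $g_m$ at the two endpoints and have on these parts the derivatives
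\begin{equation}\label{step}
\alpha+\gamma\omega\re\alpha,\qquad \omega=0,\,0,\,1,\,-1,\,i,\,-i,\,0,\,0 .
\end{equation}

The values $\alpha,\beta$ of $g_m'$ on adjacent intervals have positive real parts and satisfy $\abs{\alpha-\beta}\le4\gamma\min(\re\alpha,\re\beta)$. Indeed, this is clear at a new grid point, and the derivatives next to an old one do not change. Put $p_n=g_{\lfloor n/3\rfloor}$ for $n\ge0$ and $p_n=g_0$ for $n<0$. By the last inequality and~\eqref{step}, this sequence is $O(\gamma)$-regular. Proposition~\ref{ext} gives a reduced quasiconformal map $f$ that agrees with $g_m$ on $8^{-m}\Z$ for every $m$.

Write $g_m'=u_m+iv_m$. The increment of $\im f$ over an interval $I$ of generation $m$ has absolute value $\int_I\abs{v_m}$. If $E\subset[0,1]$ is a union of intervals of generation $m_0$, then $\mu(E):=\int_Eu_m$ is the same for all $m\ge m_0$. In particular $\mu([0,1])=1$.

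\textbf{Step 1: growth of the variation.} We claim that if $\mu(E)>1/2$, then
\begin{equation}\label{growth}
\int_E\abs{v_m}\ge2\kappa m\quad\text{for all large $m$,}\qquad\text{where }\kappa=\gamma^2/100.
\end{equation}
For $\alpha=u+iv$ with $u>0$, let
\[
B(\alpha)=u\log u-\re(\alpha\log\alpha)=u\log\frac u{\abs\alpha}+v\arg\alpha\le2\abs v .
\]
This comparison is borrowed from the classical proof of M.~Riesz's converse to Zygmund's $L\log L$ theorem; see \cite[Chapter~VII]{Zy}. Averaging over the eight values~\eqref{step} increases $u\log u$ by
\[
\frac u8\bigl((1+\gamma)\log(1+\gamma)+(1-\gamma)\log(1-\gamma)\bigr)\ge\frac{\gamma^2u}8 .
\]
It changes $\alpha\log\alpha$ by only $O(\gamma^3u)$, by Taylor's formula, because $\sum\omega=\sum\omega^2=0$ and the third derivative is $-\alpha^{-2}$. For small $\gamma$, the integral $\int_EB(g_m')$ therefore gains at least $\gamma^2\mu(E)/10>5\kappa$ at each step after $m_0$. This implies~\eqref{growth}.

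\textbf{Step 2: concentration.} The average of $\sqrt{u\abs v}$ over the values~\eqref{step} is at most $\rho\sqrt{u\abs v}+u$, where $\rho=(6+\sqrt{1+\gamma}+\sqrt{1-\gamma})/8<1$. By induction, $\int_0^1\sqrt{u_m\abs{v_m}}\le1/(1-\rho)$ for all $m$. Hence the set $S_m=E\cap\{\abs{v_m}\ge\sqrt m\,u_m\}$ satisfies
\[
\mu(S_m)\le\frac{m^{-1/4}}{1-\rho},\qquad\int_{E\setminus S_m}\abs{v_m}\le\sqrt m .
\]
If $\mu(E)>1/2$ and $m$ is large, it follows that $\mu(E\setminus S_m)>1/2$ and, by~\eqref{growth}, that $\int_{S_m}\abs{v_m}\ge\kappa m$. The set $S_m$ consists of at most $8^m$ intervals $I$ of generation $m$. For fixed $0<q\le1$ and large $m$, Jensen's inequality gives
\[
\sum_{I\subset S_m}\Phi_q\Bigl(\int_I\abs{v_m}\Bigr)\ge8^m\Phi_q(\kappa m8^{-m})\ge\frac{\kappa m}{(m\log8)^q}\ge\frac\kappa3 .
\]

Start with $E=[0,1]$, choose such an $m$, replace $E$ by $E\setminus S_m$, and repeat. The intervals removed in different rounds do not overlap, and each round contributes at least $\kappa/3$ to the $\Phi_q$-variation of $\im f$. So the $\Phi_q$-variation of $f$ on $[0,1]$ is infinite.
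\qed

\end{document}
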